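\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\d}{\,\mathrm{d}}

\title{Recovery of a Space-Variable Order in Multidimensional Subdiffusion without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a space-dependent order in subdiffusion from the flux produced by one boundary excitation. For one explicit nonnegative excitation, we prove that the flux at a single boundary point determines an order that is piecewise constant on finitely many Lipschitz subdomains, in any dimension $d\ge2$. The number of subdomains, their shapes and the values of the order are all unknown, and no monotonicity is assumed. The same holds for a general nonnegative excitation if the flux is observed near its support. Previous results of this kind required either monotonicity, or data on the whole boundary together with inclusions that are balls or polytopes. We also show that one-point data determine the essential range of a measurable order in an unknown medium. The main proof compares lower and upper bounds for positive solutions in the Laplace domain as the frequency tends to infinity.
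\end{abstract}

\section{Introduction}
Let $\Om\subset\mathbb R^d$, $d\ge2$, be a bounded connected open set of class $C^{1,1}$, and write $L=-\nabla\cdot(\sigma\nabla\,\cdot\,)+q$. For an order $\alpha:\Om\to(0,1)$ and a boundary excitation $g$, we consider the problem
\begin{equation}\label{eq:ibvp}
\left\{\begin{aligned}
\rho(x)\p_t^{\alpha(x)}U+LU&=0&&\text{in }(0,\infty)\times\Om,\\
U&=g&&\text{on }(0,\infty)\times\p\Om,\\
U(0,\cdot)&=0&&\text{in }\Om,
\end{aligned}\right.
\end{equation}
with the Caputo derivative
\[
\p_t^{\alpha(x)}U(t,x)=\frac1{\Gamma(1-\alpha(x))}\int_0^t(t-t')^{-\alpha(x)}\p_tU(t',x)\d t'.
\]
Variable orders arise when the trapping of particles differs from one part of a medium to another \cite{CGS}. In a composite, $\alpha$ is constant in each component, so it records both the geometry and the type of the components.

The inverse problem is to find $\alpha$ from the flux $\p_\nu U$ generated by one excitation. Hong, Jin and Kian \cite{HJK2} proved, for $d=2,3$, that the flux at one boundary point determines the set of values of a piecewise constant order. They recovered the order itself when the two candidates are ordered or have nested level sets. They suggested that such a monotonicity condition is probably necessary for one-point data, and posed its relaxation as an open problem.

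We prove three results. First, for a suitable fixed excitation, the flux at one point determines a piecewise constant order with Lipschitz interfaces of any shape, without monotonicity (Theorem \ref{thm:point}). Second, any nontrivial nonnegative excitation in our class, for instance $g=t^3\varphi(x)$, determines such an order if the flux is observed near its support, which may be arbitrarily small (Theorem \ref{thm:patch}). Both results allow a known continuous background and certain cusps. Third, one-point data determine the essential range of a measurable order in an unknown medium (Theorem \ref{thm:range}).

The first two results rest on a study of positive solutions of
\[
(L+\rho p^{\alpha(x)})u=0\quad\text{in }\Om
\]
as $p\to\infty$. If two different orders give the same data, the two solutions agree outside a minimal compact set $K$. The maximum principle bounds them in $K$ by their size near one point of $\p K$. That point may be a junction of many subdomains, near which $\alpha^1-\alpha^2$ takes both signs. We move from it to a fixed piece of $\p K$ next to which, say, $\alpha^1\ge a>b\ge\alpha^2$. By Harnack's inequality, the solution with the lower order loses at most a factor $\exp(Cp^{b/2})$ on the way. A test function with the intermediate decay rate $p^{(a+b)/4}$ then shows that this solution is much smaller there, which is a contradiction.

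We now describe the closest earlier work. Kian, Soccorsi and Yamamoto \cite{KSY} developed the Laplace transform approach to \eqref{eq:ibvp} and recovered $\alpha$ from infinitely many excitations. Ikehata and Kian \cite{IK} used large $p$ and the enclosure method to extract information on the region where the order varies from one measurement on the whole boundary. One-point data were treated in \cite{HJK1} for $d=1$ and in \cite{HJK2} for $d=2,3$. More recently, Hong, Jin and Kian \cite{HJK3} removed monotonicity for inclusions that are balls or belong to certain classes of polytopes, and left other shapes open. They take $L=-\Delta$, $\rho=1$ and $g=t^ke^{x\cdot\omega_0}$ with $|\omega_0|=1$, observe the flux on all of $\p\Om$, and linearize at $p=1$.

Several of our ingredients have precedents. Continuing the data up to the boundary of the set where two media differ is classical in inclusion problems, see e.g.\ \cite{Isakov}. Exponential test functions are the basic tool of the enclosure method \cite{IK}. Cheng and Yamamoto \cite{CY} and Kian, Li, Liu and Yamamoto \cite{KLLY} packed countably many inputs into one by using successive time intervals; we use poles of the Laplace transform instead. Salo and Tzou \cite{ST} exploited the duality between a one-point flux and a point source for semilinear elliptic equations.

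Section \ref{sec:main} states and discusses the results. Section \ref{sec:direct} treats the direct problem and the estimates for positive solutions, Section \ref{sec:proofs} contains the proofs, and Section \ref{sec:concl} lists open questions. We write $\nu$ for the outward unit normal, $B(x,h)$ for an open ball, and $\delta(x)=\dist(x,\p\Om)$. We fix $r\in(d,\infty)$, so that $W^{2,r}(\Om)\hookrightarrow C^1(\overline\Om)$, and put $X=W^{2-1/r,r}(\p\Om)$. Positive constants $C,c$ may change from line to line and never depend on $p$.

\section{Main results and discussions}\label{sec:main}
The following three assumptions are in force throughout the paper.

\begin{ass}\label{ass:coef}
The coefficients satisfy $\rho,q\in L^\infty(\Om)$, $\sigma\in C^1(\overline\Om)$, $q\ge0$ and $\rho,\sigma\ge c>0$.
\end{ass}

\begin{ass}\label{ass:alpha}
Every order $\alpha$ is measurable, and its essential infimum $\underline\alpha$ and essential supremum $\overline\alpha$ lie in $(0,1)$.
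\end{ass}

\begin{ass}\label{ass:g}
Every excitation has the form $g(t,x)=\sum_{k\ge2}t^k\varphi_k(x)$ with real $\varphi_k\in X$, and $\sum_k k!\,p_0^{-k}\|\varphi_k\|_X<\infty$ for some $p_0>0$.
\end{ass}

The excitations of \cite{HJK2,HJK3} are polynomials in $t$ and satisfy Assumption \ref{ass:g}. We do not impose the condition $\overline\alpha<2\underline\alpha$ of those papers unless we say so. By Theorem \ref{thm:direct} below, the flux is defined pointwise. The set of observation times is any set $I\subset(0,\infty)$ with an accumulation point in $(0,\infty)$.

\subsection{Uniqueness without monotonicity}
By a Lipschitz hypersurface we mean a closed subset of $\mathbb R^d$ which, near each of its points and in suitable orthonormal coordinates, is the graph of a Lipschitz function of $d-1$ variables.

\begin{ass}\label{ass:cells}
There are finitely many disjoint open sets $D_1,\dots,D_n\subset\Om$, called cells, with the following properties.
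\begin{itemize}
\item[\rm(i)] The set $\Om\setminus\bigcup_jD_j$ is contained in finitely many Lipschitz hypersurfaces.
\item[\rm(ii)] The order $\alpha$ is uniformly continuous on each cell.
\item[\rm(iii)] There are $c,\ell>0$ and $s\ge1$, with $(1-1/s)\overline\alpha\le\underline\alpha$, such that every point of a cell $D$ is the starting point of a $1$-Lipschitz curve $\gamma:[0,\ell]\to D$ satisfying $\dist(\gamma(t),\p D)\ge ct^s$ for all $t\in[0,\ell]$.
\end{itemize}
\end{ass}

We compare orders that satisfy, for some $\kappa>0$,
\begin{equation}\label{eq:gap}
|\alpha^1(x)-\alpha^2(x)|\in\{0\}\cup[\kappa,1]\quad\text{for almost every }x\in\Om.
\end{equation}
The main example is a pair of orders each of which is piecewise constant on its own finite partition of $\Om$ into Lipschitz domains. Then (iii) holds with $s=1$ by the interior cone property, and \eqref{eq:gap} holds because $\alpha^1-\alpha^2$ takes finitely many values. In this case the hypotheses neither restrict the values nor relate the two partitions.

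\begin{theorem}\label{thm:point}
Let $x_0\in\p\Om$, and let $\Sigma\subset\p\Om$ be a relatively open neighborhood of $x_0$. There is an excitation $g\ge0$, vanishing outside $\Sigma$ and depending only on $\Om$ and $\Sigma$, with the following property. Let $\alpha^1,\alpha^2$ satisfy Assumption \ref{ass:cells} and \eqref{eq:gap}, and let $U^i$ solve \eqref{eq:ibvp} with $\alpha=\alpha^i$. If
\[
\p_\nu U^1(t,x_0)=\p_\nu U^2(t,x_0),\quad\forall t\in I,
\]
then $\alpha^1=\alpha^2$ almost everywhere in $\Om$.
\end{theorem}

The observation is the same as in \cite[Theorem 2.1(b)]{HJK2}, but the orders need not be ordered and their level sets need not be nested. In exchange, the cells have some regularity, and the excitation is the specific power series \eqref{eq:gstar}. Some condition on $g$ is unavoidable. Indeed, if $\Om$, the coefficients and $g$ are invariant under a reflection that fixes $x_0$, then an order and its mirror image give the same flux at $x_0$. The next theorem shows that no special choice is needed when the flux is observed on a patch.

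\begin{theorem}\label{thm:patch}
Let $\Sigma\subset\p\Om$ be relatively open, possibly $\Sigma=\p\Om$. Let $g\ge0$, $g\not\equiv0$, and suppose that all $g(t,\cdot)$ vanish outside a compact set $Z\subset\Sigma$. Let $\alpha^1,\alpha^2$ satisfy Assumption \ref{ass:cells} and \eqref{eq:gap}, and let $U^i$ solve \eqref{eq:ibvp} with $\alpha=\alpha^i$. If $\p_\nu U^1=\p_\nu U^2$ on $I\times\Sigma$, then $\alpha^1=\alpha^2$ almost everywhere in $\Om$.
\end{theorem}

Theorem \ref{thm:patch} applies to the excitation and the data of \cite{HJK3}, and it replaces balls and special polytopes by general shapes. It also allows variable coefficients and local data. In two respects \cite{HJK3} remains more general: there $\Om$ may be merely Lipschitz, and the known background order may be merely measurable.

\subsection{The range of a measurable order}
The essential range $\mathcal R(\alpha)$ is the set of all $a$ such that $\{x:|\alpha(x)-a|<\eta\}$ has positive measure for every $\eta>0$.

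\begin{theorem}\label{thm:range}
For $i=1,2$, let $U^i$ solve \eqref{eq:ibvp} with data $\alpha^i,\rho^i,\sigma^i,q^i,g^i$. Suppose that $\overline{\alpha^i}<2\underline{\alpha^i}$, and that $g^i$ is a nonzero polynomial in $t$ whose leading coefficient does not change sign. If, for some $x_0\in\p\Om$,
\[
\sigma^1(x_0)\p_\nu U^1(t,x_0)=\sigma^2(x_0)\p_\nu U^2(t,x_0),\quad\forall t\in I,
\]
then $\mathcal R(\alpha^1)=\mathcal R(\alpha^2)$.
\end{theorem}

This contains \cite[Theorem 2.1(a)]{HJK2}, which treats finite ranges, and \cite[Theorem 2.2(a)]{HJK2}, which recovers the smallest point of the range.

\subsection{Illustration of the theorems}
Let $\beta\in C(\overline\Om)$ be known, and consider orders $\alpha=\beta+\sum_{j=1}^nc_j\mathbf 1_{A_j}$ with unknown $n$, $c_j$ and $A_j$. Any two of them satisfy \eqref{eq:gap}. Assumption \ref{ass:cells} holds in each of the following cases, and the two candidates may come from different cases.

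(a) The $A_j$ are Lipschitz domains that partition $\Om$. They may be nonconvex, surround one another, meet at junctions and reach $\p\Om$.

(b) The $A_j$ are arbitrary, possibly overlapping, polytopes with closures in $\Om$. The cells are the nonempty sets obtained by intersecting, over all $j$, either the interior of $A_j$ or $\Om\setminus\overline{A_j}$. They have the interior cone property, so $s=1$.

(c) The $A_j$ are arbitrary, possibly overlapping or tangent, balls with closures in $\Om$, and $\overline\alpha\le2\underline\alpha$. The cells are defined as in (b), and (iii) holds with $s=2$. To see this for a cell $D$, invert at a point $x_*\in\overline D\cap\Om$. The spheres through $x_*$ become hyperplanes, so near infinity the image of $D$ coincides with an open convex polyhedron. This polyhedron contains a ball $B(z,c)$. Starting at the image $y$ of a point of $D$ close to $x_*$, follow $y_\lambda=(1-\lambda)y+\lambda z$ until $|y_\lambda-z|$ equals a large fixed constant. At parameter $\lambda$, the preimage of this path has length $t$ comparable to $\lambda/|y_\lambda|$, and its distance to $\p D$ is at least $c\lambda/|y_\lambda|^2\ge ct^2$. The cone property near $\p\Om$ and the compactness of $\overline D$ give uniform constants.

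As a special case of (a), take a ball with constant coefficients, $g=t^3$, and an order that is constant on concentric shells. At each frequency $p$ the transformed flux is a single number. A linearization at one frequency therefore gives only one equation for the unknown radii and values, whereas Theorem \ref{thm:patch} determines all of them.

\section{Preliminaries on the direct problem}\label{sec:direct}
We extend $\sigma$ to a bounded Lipschitz function on $\mathbb R^d$ with a positive lower bound. We use Harnack's inequality, the weak and strong maximum principles and the local $W^{2,r}$ estimates \cite[Theorems 8.20, 9.1, 9.6, 9.11, 9.13]{GT}, together with the following facts.
\begin{itemize}
\item[(E1)] The map $v\mapsto(Lv,v|_{\p\Om})$ is an isomorphism from $W^{2,r}(\Om)$ onto $L^r(\Om)\times X$ \cite[Theorem 9.15]{GT}.
\item[(E2)] If $v\in H^1_{\rm loc}(B(y,h))$ is continuous and nonnegative, and $\nabla\cdot(\sigma\nabla v)\ge0$ weakly, then $v(y)\le Ch^{-d}\int_{B(y,h)}v\d x$ \cite[Theorem 4.1]{HL}.
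\item[(E3)] Let $w\in H^2_{\rm loc}(Q)$ with $Q$ open and connected, and let $|\Delta w|$ be bounded by a constant multiple of $|w|+|\nabla w|$. If $w$ vanishes on a nonempty open set, then $w=0$ in $Q$ \cite[Theorem 17.2.6]{Hor}.
\end{itemize}

\subsection{Well-posedness of the direct problem}
We follow the method of \cite{KSY}, and give the proof because our assumptions are different. Fix $\theta\in(\pi/2,\pi)$ with $\theta\overline\alpha<\pi/2$.

\begin{lemma}\label{lem:H}
For $p\ne0$ with $|\arg p|\le\theta$, the map $v\mapsto((L+\rho p^\alpha)v,v|_{\p\Om})$ is an isomorphism from $W^{2,r}(\Om)$ onto $L^r(\Om)\times X$. Let $H(p)\varphi$ be the preimage of $(0,\varphi)$. Then $H(p):X\to W^{2,r}(\Om)$ is holomorphic in $p$, and $\|H(p)\|\le C(1+|p|^{\overline\alpha})$.
\end{lemma}
\begin{proof}
We have $\Re p^\alpha\ge0$, so the real part of the energy identity shows that the map is injective. It is a compact perturbation of the isomorphism in (E1), and hence an isomorphism. It depends holomorphically on $p$, and so does its inverse. For $v=H(p)\varphi$,
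\[
\nabla\cdot(\sigma\nabla|v|^2)=2\sigma|\nabla v|^2+2(q+\rho\Re p^\alpha)|v|^2\ge0.
\]
Thus $|v|\le\max|\varphi|\le C\|\varphi\|_X$. Applying (E1) to $Lv=-\rho p^\alpha v$ gives the bound.
\end{proof}

We write $H(0)$ for the corresponding operator for $L$. For a function $v$ on $\overline\Om$, $H(p)v$ means $H(p)(v|_{\p\Om})$.

\begin{theorem}\label{thm:direct}
Problem \eqref{eq:ibvp} has a unique solution $U\in C^1([0,\infty);W^{2,r}(\Om))$ for which $\p_tU$ grows at most exponentially. It is analytic in $t>0$ with values in $W^{2,r}(\Om)$, and its Laplace transform is $\widehat U(p)=H(p)\widehat g(p)$ for $p>p_0$.
\end{theorem}
\begin{proof}
For $U$ in this class with $U(0)=0$, the Laplace transform of $\p_t^\alpha U$ is $p^\alpha\widehat U$. Hence \eqref{eq:ibvp} is equivalent to $\widehat U(p)=H(p)\widehat g(p)$ for large $p$, which proves uniqueness.

The series $\widehat g(p)=\sum_kk!\,p^{-k-1}\varphi_k$ is holomorphic and $O(|p|^{-3})$ in $|p|>p_0$. For $p_1>p_0$ put
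\[
U(t)=\frac1{2\pi i}\int_{\Re p=p_1}e^{pt}H(p)\widehat g(p)\d p.
\]
Since $\|pH(p)\widehat g(p)\|\le C|p|^{\overline\alpha-2}$, this function is $C^1$ on $\mathbb R$, and $U$ and $\p_tU$ are $O(e^{p_1t})$. By Cauchy's theorem it is independent of $p_1$ and vanishes for $t\le0$. By Fourier inversion it has the required transform. For $t>0$ we may move the contour to the boundary of $\{|p|\ge p_1,\ |\arg p|\le\theta\}$. As $\theta>\pi/2$, the resulting integral is analytic in $t>0$.
\end{proof}

The solutions in \cite{HJK2,HJK3} have the same Laplace transform, so they coincide with this one.

\subsection{Estimates for positive solutions}
The constants in this subsection depend only on $\Om$, $r$, $\rho$, $\sigma$ and $q$.

\begin{lemma}\label{lem:harnack}
Let $0\le V\in L^\infty(\Om)$, let $u\in W^{2,r}_{\rm loc}(\Om)$ be a positive solution of $(L+V)u=0$, and let $h,\Lambda>0$.
\begin{itemize}
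\item[\rm(i)] If $B(x,h)\subset\Om$ and $V\le\Lambda^2$ in this ball, then $|\nabla\log u(x)|\le C(h^{-1}+\Lambda)$.
\item[\rm(ii)] If $V\le\Lambda^2$ in $\Om$, and $x,x'\in\Om$ satisfy $\delta(x),\delta(x')\ge h$, then
\[
\Big|\log\frac{u(x)}{u(x')}\Big|\le C\log\Big(2+\frac{|x-x'|}h\Big)+C\Lambda|x-x'|.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) Rescale $B(x,h')$, where $h'=\min(h,\Lambda^{-1})$, to the unit ball. The rescaled equation is uniformly elliptic, with a uniformly Lipschitz leading coefficient and a uniformly bounded potential. The interior $W^{2,r}$ estimate, Sobolev embedding and Harnack's inequality give $h'|\nabla u(x)|\le C\sup_{B(x,h'/4)}u\le Cu(x)$.

(ii) A bounded Lipschitz domain is a uniform domain. That is, $x$ and $x'$ are joined in $\Om$ by a curve $\gamma$ of length $l\le C|x-x'|$, parametrized by arc length, with $\delta(\gamma(t))\ge c\min(t,l-t)$. We also have $\delta(\gamma(t))\ge h-\min(t,l-t)$. Therefore $\delta(\gamma(t))\ge c(h+\min(t,l-t))$, and it suffices to integrate (i) along $\gamma$.
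\end{proof}

Since $\Om$ is $C^{1,1}$, it satisfies uniform interior and exterior ball conditions, and in $\Om$ near $\p\Om$ the function $\delta$ is $C^{1,1}$ with $|\nabla\delta|=1$. For small $\eps>0$ and $y\in\overline\Om$ we can thus fix a point $y^\eps\in\Om$ with
\[
|y-y^\eps|\le\eps,\qquad\delta(y^\eps)\ge\eps.
\]
The next lemma controls $u$ near $y$ by $u(y^\eps)$. Part (iii) is a form of the Carleson estimate, cf.\ \cite{CFMS}.

\begin{lemma}\label{lem:boundary}
Let $p$ be large, $\eps=p^{-1/2}$ and $y\in\overline\Om$. Let $u\in W^{2,r}_{\rm loc}(\Om)$ be a positive solution of $(L+\rho p^\alpha)u=0$.
\begin{itemize}
\item[\rm(i)] If $x\in\Om$, $|x-y|\le4\eps$ and $\delta(x)\ge\eps/4$, then $cu(y^\eps)\le u(x)\le Cu(y^\eps)$.
\item[\rm(ii)] We have $\int_{\Om\cap B(y,3\eps)}u\d x\le C\eps^du(y^\eps)$.
\item[\rm(iii)] If $u$ is locally $W^{2,r}$ up to $\p\Om\cap B(y,\eps)$ and vanishes there, then $u(y)\le Cu(y^\eps)$.
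\end{itemize}
\end{lemma}
\begin{proof}
Lemma \ref{lem:harnack}(ii) with $\Lambda=C/\eps$ gives (i). It also gives an integer $k\ge3$, independent of $p$, $y$ and $u$, such that
\begin{equation}\label{eq:poly}
u(x)\le C\max\{1,\eps/\delta(x)\}^ku(y^\eps),\quad x\in\Om\cap B(y,4\eps).
\end{equation}
This proves (ii) if $\delta(y)\ge4\eps$. Otherwise $\delta\le8\eps$ in $\Om\cap B(y,4\eps)$. Choose $\eta\in C_c^\infty(B(y,4\eps))$ with $0\le\eta\le1$, $\eta=1$ on $B(y,3\eps)$ and $|\nabla^j\eta|\le C\eps^{-j}$ for $j=1,2$. For $h>0$, the function $\psi=(\delta-h)_+^2\eta^k$ belongs to $W^{2,\infty}(\Om)$ and has compact support in $\Om$. On $\{\delta>h\}$, differentiation and Young's inequality give
\[
-(L+\rho p^\alpha)\psi\ge2\sigma\eta^k-C\frac\delta\eps\eta^{k-1}-C\frac{\delta^2}{\eps^2}\eta^{k-2}\ge\sigma\eta^k-C\Big(\frac\delta\eps\Big)^k.
\]
Since $\int_\Om u(L+\rho p^\alpha)\psi\d x=0$, we deduce from \eqref{eq:poly} that
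\[
\int_{\Om\cap\{\delta>h\}}\sigma\eta^ku\d x\le C\int_{\Om\cap B(y,4\eps)}(\delta/\eps)^ku\d x\le C\eps^du(y^\eps).
\]
Letting $h\to0$ proves (ii).

In case (iii), $\p_\nu u\le0$ on $\p\Om\cap B(y,\eps)$. Hence the extension of $u$ by zero satisfies $\nabla\cdot(\sigma\nabla u)\ge0$ weakly in $B(y,\eps)$, and the claim follows from (E2) and (ii).
\end{proof}

\subsection{Representation of the flux at one point}
\begin{lemma}\label{lem:poisson}
Let $p\ge0$ and $x_0\in\p\Om$. There is a positive solution $P_p\in L^1(\Om)\cap W^{2,r}_{\rm loc}(\overline\Om\setminus\{x_0\})$ of $(L+\rho p^\alpha)P_p=0$ in $\Om$ which vanishes on $\p\Om\setminus\{x_0\}$ and satisfies
\begin{equation}\label{eq:poisson}
\int_\Om P_p(L+\rho p^\alpha)v\d x=\sigma(x_0)\,\p_\nu(H(p)v-v)(x_0),\quad\forall v\in W^{2,r}(\Om).
\end{equation}
\end{lemma}
\begin{proof}
Take nonnegative $\phi_n\in X$ with integral one and with supports shrinking to $x_0$, and put $v_n=H(p)\phi_n\ge0$. If $v\in W^{2,r}(\Om)$ vanishes on $\p\Om$, Green's formula gives
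\[
\int_\Om v_n(L+\rho p^\alpha)v\d x=-\int_{\p\Om}\phi_n\sigma\p_\nu v\d S\longrightarrow-\sigma(x_0)\p_\nu v(x_0).
\]
The functions $(L+\rho p^\alpha)v$ fill $L^r(\Om)$. Thus $v_n$ converges weakly in $L^{r/(r-1)}(\Om)$ to some $P_p\ge0$. The limit is nonzero because $\p_\nu v(x_0)$ can be nonzero. For general $v$, we apply the limit relation to $v-H(p)v$ and obtain \eqref{eq:poisson}.

The $v_n$ are bounded in $L^1(\Om)$. Away from $x_0$, (E2) applies to their extensions by zero for large $n$, so they are uniformly bounded there. By the local $W^{2,r}$ estimates they are bounded in $W^{2,r}$ away from $x_0$, up to the boundary. The equation and the boundary condition therefore pass to the limit, and the strong maximum principle gives $P_p>0$ in $\Om$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}
We write $V^i=\rho p^{\alpha^i}$, and $H^i(p)$ and $P_p^i$ for the objects associated with $\alpha^i$. For a relatively open set $\Sigma\subset\p\Om$, we put
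\[
\mathcal O=\mathbb R^d\setminus(\p\Om\setminus\Sigma).
\]
This is an open set that contains $\Om\cup\Sigma$.

\subsection{Uniqueness in the Laplace domain}
Theorems \ref{thm:point} and \ref{thm:patch} both follow from the next result. Condition (c) expresses the equality of the Cauchy data on $\Sigma$ in a form that allows a point source at $x_0$.

\begin{theorem}\label{thm:elliptic}
Let $\alpha^1,\alpha^2$ satisfy Assumption \ref{ass:cells} and \eqref{eq:gap}. Let $Z\subset\Sigma$ be compact, $x_0\in Z$ and $p_1\ge1$. Suppose that for every $p>p_1$ there are $u_p^1,u_p^2\in L^1(\Om)\cap W^{2,r}_{\rm loc}(\overline\Om\setminus\{x_0\})$ such that
\begin{itemize}
\item[\rm(a)] $u_p^i>0$ and $(L+V^i)u_p^i=0$ in $\Om$;
\item[\rm(b)] $u_p^1=u_p^2$ on $\p\Om\setminus\{x_0\}$, and both vanish on $\p\Om\setminus Z$;
\item[\rm(c)] $\int_\Om u_p^1(L+V^1)\psi\d x=\int_\Om u_p^2(L+V^2)\psi\d x$ for all $\psi\in C_c^2(\mathcal O)$.
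\end{itemize}
Then $\alpha^1=\alpha^2$ almost everywhere in $\Om$.
\end{theorem}

\begin{proof}
Let $w_p=u_p^1-u_p^2$, extended by zero outside $\Om$, and define
\[
K=\overline{\{x\in\Om: w_p(x)\ne0\text{ for some }p>p_1\}},\qquad F=\p K\cap\mathcal O.
\]
The set $K$ is the closure of an open set. Subtracting the equations in $\Om\setminus K$ and using positivity, we find
\begin{equation}\label{eq:outside}
u_p^1=u_p^2\quad\text{and}\quad\alpha^1=\alpha^2\quad\text{almost everywhere in }\Om\setminus K.
\end{equation}
We assume that $K\ne\emptyset$ and derive a contradiction. Note that $F\ne\emptyset$. Indeed, either $\p K$ meets $\Om$, or $K=\overline\Om$ by connectedness and then $\Sigma\subset F$.

\medskip\noindent{\bf Step 1: the structure of $F$.}
By (b), (c) and Green's formula, $w_p$ has zero Cauchy data on $\Sigma\setminus\{x_0\}$. Hence $w_p\in W^{2,r}_{\rm loc}(\mathcal O\setminus\{x_0\})$. This has the following consequence:
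\begin{itemize}
\item[$(*)$] If a connected open set $Q\subset\mathcal O$ meets $F$, then $\alpha^1$ and $\alpha^2$ do not agree almost everywhere in $Q\cap\Om$.
\end{itemize}
For if they did, every $w_p$ would satisfy the hypothesis of (E3) in the connected set $Q\setminus\{x_0\}$ and vanish on the nonempty open set $Q\setminus K$. Then every $w_p$ would vanish in $Q$, so $Q$ would not meet $K$.

Let $S_0=\p\Om$, let $S_1,\dots,S_m$ be the hypersurfaces of Assumption \ref{ass:cells} for both orders, and put $\mathcal S=\bigcup_kS_k$. This is a closed null set. A connected open subset of $\Om\setminus\mathcal S$ lies in one cell of each order. By continuity and \eqref{eq:gap}, one of the relations
\begin{equation}\label{eq:three}
\alpha^1=\alpha^2,\qquad\alpha^1\ge\alpha^2+\kappa,\qquad\alpha^2\ge\alpha^1+\kappa
\end{equation}
holds throughout such a subset. It follows that $F\subset\mathcal S$. Otherwise some ball in $\Om\setminus\mathcal S$ would meet $F$, and hence also $\Om\setminus K$. By \eqref{eq:outside} the first relation would hold in that ball, contrary to $(*)$.

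Call $y\in F$ \emph{regular} if it has arbitrarily small connected open neighborhoods $Q\subset\mathcal O$ such that $Q\setminus\mathcal S$ is the union of two connected open sets $Q^\pm$ with
\[
Q^+\subset K,\qquad Q^-\cap K=\emptyset,\qquad y\in\overline{Q^+}\cap\overline{Q^-}.
\]
In this situation $Q^+\subset\Om\setminus\mathcal S$. By \eqref{eq:outside} and $(*)$, the second or the third relation in \eqref{eq:three} holds on $Q^+$.

We claim that regular points are dense in $F$. Let $W\subset\mathcal O$ be an open set that meets $F$. Choose $y\in F\cap W$ for which the nonempty set $J=\{k:y\in S_k\}$ has the fewest elements. Shrink $W$ around $y$ so that it misses every $S_k$ with $k\notin J$. By minimality, $F\cap W\subset S_k$ for every $k\in J$.

Fix $k\in J$, and take a small cylinder $Q_k\subset W$ around $y$ which the graph $S_k$ cuts into two connected open sets. Neither of them meets $\p K$, so each is contained in $K$ or disjoint from $K$. They are not both contained in $K$, since $K$ is closed and $y\in\p K$. They are not both disjoint from $K$, since $y\in K$ and $K$ is the closure of an open set. So exactly one lies in $K$, and $F\cap Q_k=S_k\cap Q_k$. Thus all $S_k$ with $k\in J$ coincide with $F$ near $y$, and $y$ is regular.

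\medskip\noindent{\bf Step 2: both solutions are large near one point of $F$.}
Let $p$ be large and $\eps=p^{-1/2}$. In particular we assume that $\overline{B(z,3\eps)}\subset\mathcal O$ for all $z\in Z$. Define the finite positive numbers
\[
m_p=\int_K(u_p^1+u_p^2)\d x,\qquad\mu_p=\sup_{y\in F}\,\min_{i=1,2}u_p^i(y^\eps).
\]
We shall prove that
\begin{equation}\label{eq:mass}
m_p\le C\mu_p.
\end{equation}

We first compare the two solutions near a point $z\in Z$. Put $z'=z+\eps\nu(z)$ and $\zeta(x)=4-|x-z'|^2/\eps^2$. By the exterior ball condition, on $\Om\cap\{\zeta>0\}$ we have $|\nabla\zeta|\ge2/\eps$ and $\zeta\le3$. There we also have $|\nabla\cdot(\sigma\nabla\zeta)|+q+V^i\le C\eps^{-2}$. For a sufficiently large fixed integer $k\ge3$, the function $\psi=\zeta_+^k\in C_c^2(\mathcal O)$ therefore satisfies
\[
\eps^{-2}\zeta_+^{k-2}\le-(L+V^i)\psi\le C\eps^{-2}\zeta_+^{k-2}\quad\text{in }\Om,\quad i=1,2.
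\]
On the ball $B(z-\eps\nu(z)/2,\eps/4)$ we have $\zeta\ge15/16$ and $\delta\ge\eps/4$. Hence (c) and Lemma \ref{lem:boundary}(i), (ii) give
\[
c\eps^du_p^1(z^\eps)\le\int_\Om u_p^1\zeta_+^{k-2}\d x\le C\int_{\Om\cap B(z,3\eps)}u_p^2\d x\le C\eps^du_p^2(z^\eps).
\]
By symmetry,
\begin{equation}\label{eq:compare}
\max_iu_p^i(z^\eps)\le C\min_iu_p^i(z^\eps),\quad z\in Z.
\end{equation}

Let $N=\{x:\dist(x,Z)<\eps\}$. Given $x\in K\cap\overline N$, choose $z\in Z$ with $|x-z|\le\eps$. Since $z\in\p\Om$ is not an interior point of $K$, the segment $[x,z]$ contains a point $y\in F$. By Lemma \ref{lem:boundary}(i), the values of each $u_p^i$ at $x^\eps$, $y^\eps$ and $z^\eps$ are comparable. So \eqref{eq:compare} yields
\begin{equation}\label{eq:nearZ}
u_p^i(x^\eps)\le C\mu_p,\quad x\in K\cap\overline N,\quad i=1,2.
\end{equation}
Cover $K\cap N$ by at most $C\eps^{-d}$ balls of radius $\eps$ centered in this set. Lemma \ref{lem:boundary}(ii) and \eqref{eq:nearZ} then give $\int_{K\cap N}u_p^i\d x\le C\mu_p$.

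On the compact set $K\setminus N$ both solutions are continuous, and Lemma \ref{lem:boundary}(iii) applies at each of its points. A boundary point $x$ of this set is of one of three kinds.
\begin{itemize}
\item If $x\in\p\Om$, then $u_p^i(x)=0$.
\item If $x\in K\cap\p N$, then $u_p^i(x)\le Cu_p^i(x^\eps)\le C\mu_p$ by \eqref{eq:nearZ}.
\item If $x\in\p K\cap\Om$, then $x\in F$ and $u_p^1(x)=u_p^2(x)\le C\min_iu_p^i(x^\eps)\le C\mu_p$.
\end{itemize}
The maximum principle gives $u_p^i\le C\mu_p$ on $K\setminus N$, and \eqref{eq:mass} follows.

Choose $y\in F$ with $\min_iu_p^i(y^\eps)\ge\mu_p/2$. By Step 1 there is a regular point $y_p$ with $|y_p-y|<\eps$. Take a neighborhood $Q_p$ of $y_p$ as in the definition, of diameter less than $\eps$, and a point $x_p\in Q_p^+$. By \eqref{eq:mass} and Lemma \ref{lem:boundary}(i),
\begin{equation}\label{eq:start}
u_p^i(x_p^\eps)\ge cm_p,\quad i=1,2.
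\end{equation}

\medskip\noindent{\bf Step 3: a lower bound near a fixed regular point.}
There are finitely many cells. We may therefore restrict $p$ to a sequence tending to infinity along which $y_p\to y_*$, all $Q_p^+$ lie in the same cells $D^1$ of $\alpha^1$ and $D^2$ of $\alpha^2$, and the same relation in \eqref{eq:three} holds on all $Q_p^+$. Everything so far is symmetric in the two orders, so we may assume that $\alpha^1\ge\alpha^2+\kappa$ on $Q_p^+$.

Let $\ell$ and $s$ be as in Assumption \ref{ass:cells} for $\alpha^2$. By uniform continuity on the cells, there are $0<b<a<1$ and $0<R\le\min(\ell,1)$ such that
\begin{equation}\label{eq:ab}
\alpha^1\ge a\ \text{ on }D^1\cap B(y_*,3R),\qquad\alpha^2\le b\ \text{ on }D^2\cap B(y_*,3R).
\end{equation}
In particular $\underline{\alpha^2}\le b$. For large $p$ we have $Q_p\subset B(y_*,R)$.

Let $\gamma_p$ be the curve in $D^2$ that starts at $x_p$, as given by Assumption \ref{ass:cells}(iii). Put $\xi_p=\gamma_p(R)$ and $t_p=p^{-\overline{\alpha^2}/(2s)}$. For large $p$,
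\begin{equation}\label{eq:tp}
\eps\le t_p^s\le t_p<R,\qquad t_p^{1-s}=p^{(1-1/s)\overline{\alpha^2}/2}\le p^{b/2}.
\end{equation}
The points $x_p^\eps$ and $\gamma_p(t_p)$ are at most $2t_p$ apart, and both have distance at least $c\eps$ from $\p\Om$. Lemma \ref{lem:harnack}(ii) with $\Lambda=Ct_p^{-s}$ gives
\[
\Big|\log\frac{u_p^2(\gamma_p(t_p))}{u_p^2(x_p^\eps)}\Big|\le C(\log p+t_p^{1-s}).
\]
For $t_p\le t\le R$, a ball of radius $ct^s$ around $\gamma_p(t)$ lies in $D^2\cap B(y_*,3R)$, where $V^2\le Cp^b$. Lemma \ref{lem:harnack}(i) gives
\[
\Big|\log\frac{u_p^2(\xi_p)}{u_p^2(\gamma_p(t_p))}\Big|\le C\int_{t_p}^R(t^{-s}+p^{b/2})\d t\le C(\log p+t_p^{1-s}+p^{b/2}).
\]
Together with \eqref{eq:start} and \eqref{eq:tp}, these estimates show that $u_p^2(\xi_p)\ge e^{-Cp^{b/2}}m_p$.

We have $\dist(\xi_p,\p D^2)\ge cR^s$ and $|\xi_p-y_*|\le2R$. Along a further subsequence, $\xi_p$ thus converges to a point $\xi$ of the open set $D^2\cap B(y_*,3R)$. Let $E$ be the connected component of this set that contains $\xi$. By Lemma \ref{lem:harnack}(i) and connectedness, the oscillation of $\log u_p^2$ on any fixed compact subset of $E$ is $O(p^{b/2})$. Hence, for each compact $A\subset E$ and all large $p$ in the sequence,
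\begin{equation}\label{eq:lower}
\min_Au_p^2\ge e^{-C_Ap^{b/2}}m_p.
\end{equation}
For large $p$ we have $\xi_p\in E$. The connected set $Q_p^+\cup\gamma_p([0,R])$ lies in $D^2\cap B(y_*,3R)$ and contains $\xi_p$, so $Q_p^+\subset E$. We fix one such index $p'$ and write $y=y_{p'}$ and $Q=Q_{p'}$. From now on $y$ and $Q$ stay fixed while $p\to\infty$ along the sequence.

\medskip\noindent{\bf Step 4: an upper bound, and the contradiction.}
Choose $h>0$ with $B(y,5h)\subset Q$, a point $z\in Q^-\cap B(y,h)$, and a closed ball $A\subset Q^+\cap B(y,h)$. Since $z\notin K$, there is $\chi\in C_c^\infty(B(y,5h)\setminus\{z\})$ that equals one near $K\cap\overline{B(y,4h)}$. Put
\[
\tau=p^{(a+b)/4},\qquad\psi(x)=\chi(x)e^{-\tau|x-z|}.
\]
On $Q^+\cap B(y,4h)$ we have, uniformly in $x$,
\[
(L+V^i)\psi=(V^i-\sigma\tau^2+O(\tau))\psi.
\]
By \eqref{eq:ab}, $V^1\ge cp^a$ and $V^2\le Cp^b$ on this set. So for large $p$ we have $(L+V^1)\psi\ge0$ and $(L+V^2)\psi\le-\psi$ there. On $Q^+\setminus B(y,4h)$ we have $|x-z|\ge3h$, and hence $|(L+V^i)\psi|\le Cpe^{-3h\tau}$.

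The set $K\cap Q$ equals $Q^+$ up to a null set. Thus (c) and \eqref{eq:outside} give
\[
\int_{Q^+}\big(u_p^1(L+V^1)\psi-u_p^2(L+V^2)\psi\big)\d x=0.
\]
Splitting this integral along $\p B(y,4h)$, we obtain
\[
\int_{Q^+\cap B(y,4h)}u_p^2\psi\d x\le Cpe^{-3h\tau}m_p.
\]
Since $\psi\ge e^{-2h\tau}$ on $A$, it follows that $\min_Au_p^2\le Cpe^{-h\tau}m_p$. We compare this with \eqref{eq:lower} and divide by $m_p>0$:
\[
\exp(-C_Ap^{b/2})\le Cp\exp(-hp^{(a+b)/4}).
\]
As $a>b$, this fails for large $p$. Hence $K=\emptyset$, and \eqref{eq:outside} proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:point}}
Let $\mathcal C=\{\psi\in C_c^2(\mathcal O):\psi\ge0,\ \|\psi\|_{C^2(\mathbb R^d)}\le1\}$. This set is separable in the $C^2$ norm, and its linear span is $C_c^2(\mathcal O)$. Choose a dense sequence $(\psi_j)_{j\ge1}$ in $\mathcal C$ in which every term occurs infinitely often, and define
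\begin{equation}\label{eq:gstar}
g(t,x)=t^3\sum_{j=1}^\infty2^{-j}e^{\lambda_jt}\psi_j(x),\qquad\lambda_j=1+\frac1j,\quad x\in\p\Om.
\end{equation}
Then $g\ge0$ and $g$ vanishes outside $\Sigma$. The coefficient of $t^{k+3}$ has norm at most $C2^k/k!$ in $X$, so Assumption \ref{ass:g} holds with $p_0=3$. For $p>3$ we have $\widehat g(p)=6\sum_j2^{-j}(p-\lambda_j)^{-4}\psi_j$.

Define the functional
\[
T(p)\varphi=\p_\nu\big(H^1(p)\varphi-H^2(p)\varphi\big)(x_0).
\]
By Lemma \ref{lem:H}, it is holomorphic in $\Re p>0$ with values in the dual of $X$. By time analyticity, the two fluxes at $x_0$ agree for all $t>0$. Taking Laplace transforms gives
\[
\sum_{j=1}^\infty2^{-j}(p-\lambda_j)^{-4}\,T(p)\psi_j=0,\quad p>3.
\]
The series converges locally uniformly in the connected open set $\{\Re p>0\}\setminus\{1,\lambda_1,\lambda_2,\dots\}$, so it vanishes throughout that set. Near $\lambda_j$ the sum of all terms except the $j$th is bounded. Multiplying by $(p-\lambda_j)^4$ and letting $p\to\lambda_j$, we get $T(\lambda_j)\psi_j=0$ for every $j$.

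Each term $\psi$ of the sequence occurs infinitely often. So the holomorphic function $T(p)\psi$ has zeros accumulating at $p=1$, and it vanishes identically. By density and linearity, $T(p)\psi=0$ for all $p>0$ and all $\psi\in C_c^2(\mathcal O)$. By \eqref{eq:poisson}, this is condition (c) of Theorem \ref{thm:elliptic} for $u_p^i=P_p^i$. Conditions (a) and (b) hold with $Z=\{x_0\}$ by Lemma \ref{lem:poisson}. Hence $\alpha^1=\alpha^2$ almost everywhere.\qed

\subsection{Proof of Theorem \ref{thm:patch}}
For $p>\max(1,p_0)$, the function $\widehat g(p)$ is nonnegative, is not identically zero, and vanishes outside $Z$. By the maximum principles, $u_p^i=H^i(p)\widehat g(p)\in W^{2,r}(\Om)$ is positive in $\Om$. Thus conditions (a) and (b) of Theorem \ref{thm:elliptic} hold for any $x_0\in Z$. Time analyticity and the Laplace transform give $\p_\nu u_p^1=\p_\nu u_p^2$ on $\Sigma$. For $\psi\in C_c^2(\mathcal O)$, Green's formula reads
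\[
\int_\Om u_p^i(L+V^i)\psi\d x=\int_\Sigma\sigma\big(\psi\,\p_\nu u_p^i-\widehat g(p)\,\p_\nu\psi\big)\d S.
\]
The right side does not depend on $i$. So (c) holds, and Theorem \ref{thm:elliptic} applies.\qed

\subsection{Proof of Theorem \ref{thm:range}}
We use the Neumann series at $p=0$ from \cite{HJK2}, but read its sum as the Laplace transform of a measure. We drop the index $i$ and show that the data determine $\mathcal R(\alpha)$. Let $M$ be the degree of $g$. The function
\[
f(p)=\sum_{k=2}^Mk!\,p^{-k-1}\sigma(x_0)\p_\nu(H(p)\varphi_k)(x_0)
\]
is analytic in $p>0$, and by Theorem \ref{thm:direct} it is determined by the data.

Put $h_k=H(0)\varphi_k$. Let $\mathcal G$ be the inverse of $L$ with zero boundary values, and let $G\ge0$ be its kernel, so that $\sup_x\int_\Om G(x,y)\d y<\infty$. For small $p>0$, the series $H(p)\varphi_k=\sum_{n\ge0}(-\mathcal G\rho p^\alpha)^nh_k$ converges uniformly. Applying \eqref{eq:poisson} for $P_0$ to $v=H(p)\varphi_k$, we obtain
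\begin{align*}
\sigma(x_0)\p_\nu(H(p)\varphi_k)(x_0)&=\sigma(x_0)\p_\nu h_k(x_0)+\int_\Om P_0\,\rho p^\alpha H(p)\varphi_k\d x\\
&=\sigma(x_0)\p_\nu h_k(x_0)+\sum_{n\ge1}(-1)^{n-1}\int p^\lambda\d\omega_{k,n}(\lambda).
\end{align*}
Here $\omega_{k,n}$ is the image, under $(x_1,\dots,x_n)\mapsto\alpha(x_1)+\dots+\alpha(x_n)$, of the measure on $\Om^n$ with density
\[
P_0(x_1)\,h_k(x_n)\prod_{j=1}^n\rho(x_j)\prod_{j=1}^{n-1}G(x_j,x_{j+1}).
\]
It is supported in $[n\underline\alpha,n\overline\alpha]$ and has total variation at most $C^n$. Summing over $k$, we find a signed Radon measure $\omega$ on $[0,\infty)$ such that
\[
f(p)=\int p^{\lambda-M-1}\d\omega(\lambda),
\]
with absolute convergence for small $p>0$.

Let $\lambda_*=\min(1,2\underline\alpha)$. The terms with $k<M$ or $n\ge2$ contribute to $\omega$ only on $[\lambda_*,\infty)$. On $(0,\lambda_*)$ we therefore have $\omega=M!\,\omega_{M,1}$. The density $P_0\rho h_M$ has a strict sign by the strong maximum principle, so $\supp\omega_{M,1}=\mathcal R(\alpha)$. Since $\overline\alpha<\lambda_*$, it follows that
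\begin{equation}\label{eq:range}
\supp\omega\cap(0,\lambda_*)=\mathcal R(\alpha).
\end{equation}

Set $p=e^{-\xi}$. By the uniqueness theorem for Laplace transforms of measures, $f$ determines the translate of $\omega$ by $-M-1$. The smallest point of the support of this translate lies in $[-M-1,-M)$, which determines $M$ and hence $\omega$. The smallest positive point of $\supp\omega$ is $\underline\alpha$, which determines $\lambda_*$. Finally, \eqref{eq:range} determines $\mathcal R(\alpha)$.\qed

\section{Conclusion}\label{sec:concl}
A piecewise constant order with Lipschitz interfaces is determined by one experiment, without monotonicity or a prescribed family of shapes. The flux at one point suffices for the excitation \eqref{eq:gstar}, and the flux near the source suffices for a general nonnegative excitation. The proof needs the jump condition \eqref{eq:gap} and some regularity of the cells, so the recovery of a general measurable order from these data remains open. We also do not know whether the excitation in Theorem \ref{thm:point} can be chosen polynomial in time, or what stability holds without monotonicity.

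\begin{thebibliography}{99}
\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola, and S. Salsa. Boundary behavior of nonnegative solutions of elliptic operators in divergence form. \emph{Indiana Univ. Math. J.}, 30:621--640, 1981.
\bibitem{CGS} A. V. Chechkin, R. Gorenflo, and I. M. Sokolov. Fractional diffusion in inhomogeneous media. \emph{J. Phys. A}, 38:L679--L684, 2005.
\bibitem{CY} J. Cheng and M. Yamamoto. Identification of convection term in a parabolic equation with a single measurement. \emph{Nonlinear Anal.}, 50:163--171, 2002.
\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, Berlin, 2001.
\bibitem{HL} Q. Han and F. Lin. \emph{Elliptic Partial Differential Equations}. AMS, Providence, second edition, 2011.
\bibitem{HJK1} J. Hong, B. Jin, and Y. Kian. Identification of a spatially-dependent variable order in one-dimensional subdiffusion. \emph{SIAM J. Math. Anal.}, 57, 2025.
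\bibitem{HJK2} J. Hong, B. Jin, and Y. Kian. Unique and stable recovery of space-variable order in multidimensional subdiffusion. arXiv:2507.06524, 2025.
\bibitem{HJK3} J. Hong, B. Jin, and Y. Kian. Unique determination of variable order in subdiffusion from a single measurement. arXiv:2602.23037, 2026.
\bibitem{Hor} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, Berlin, 1985.
\bibitem{IK} M. Ikehata and Y. Kian. The enclosure method for the detection of variable order in fractional diffusion equations. \emph{Inverse Probl. Imaging}, 17, 2023. arXiv:2202.02726.
\bibitem{Isakov} V. Isakov. On uniqueness of recovery of a discontinuous conductivity coefficient. \emph{Comm. Pure Appl. Math.}, 41:865--877, 1988.
\bibitem{KLLY} Y. Kian, Z. Li, Y. Liu, and M. Yamamoto. The uniqueness of inverse problems for a fractional equation with a single measurement. \emph{Math. Ann.}, 380:1465--1495, 2021.
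\bibitem{KSY} Y. Kian, E. Soccorsi, and M. Yamamoto. On time-fractional diffusion equations with space-dependent variable order. \emph{Ann. Henri Poincar\'e}, 19:3855--3881, 2018.
\bibitem{ST} M. Salo and L. Tzou. Inverse problems for semilinear elliptic PDE with measurements at a single point. \emph{Proc. Amer. Math. Soc.}, 151, 2023.
\end{thebibliography}
\end{document}
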